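# The exact perturbation theorem for almost regular mappings, and the radius of metric regularity in all Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibulka proved, without completeness or closedness assumptions, that a Lipschitz perturbation $h$ lowers the modulus of almost openness of a set-valued mapping by at most $\operatorname{lip}h$. We show that this bound is attained for every mapping from a metric space into a normed space. For Banach targets, a generic perturbation attains it at all points of a separable graph simultaneously. This answers a question of Ioffe from 2003 in all Banach spaces; for set-valued mappings the answer was previously known in Asplund spaces. For targets with a general translation-invariant metric and domains that are length spaces, we improve Cibulka's inequality and compute the exact radius of almost regularity. We also characterize the targets for which his bound is always exact.

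## 1. Introduction

### Setting

Throughout, $(X,d)$ is a metric space and $Y\ne\{0\}$ is a real linear metric space with a translation-invariant metric, written $|y-v|$. Balls $B(x,t)$ are open, $a_+=\max\{a,0\}$, $\sup\emptyset=0$ and $\inf\emptyset=\infty$.

Let $F:X\rightrightarrows Y$ be arbitrary and let $\bar p=(\bar x,\bar y)\in\operatorname{gph}F$. Put
$$G_r=\operatorname{gph}F\cap\big(B(\bar x,r)\times B(\bar y,r)\big).$$
The *modulus of almost openness* $s(F)=s(F;\bar p)$ is the supremum of those $c>0$ for which, with some radius $r>0$,
$$v\in\overline{F(B(x,t))}\quad\text{whenever }(x,y)\in G_r,\ 0<t<r,\ |v-y|<ct. \tag{$O_c$}$$
This is the modulus $\overline{\operatorname{sur}}\,F(\bar x,\bar y)$ of [2]: each of the two defining conditions implies the other after dividing the radius by $1+c$. Omitting the closure gives the usual modulus of surjection $\operatorname{sur}F$, which is positive exactly when $F$ is metrically regular around $\bar p$.

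Perturbations $h:X\to Y$ are Lipschitz near $\bar x$, and $\operatorname{lip}h$ is their Lipschitz modulus at $\bar x$. Local properties of $F+h$ "at $\bar p$" refer to the point $(\bar x,\bar y+h(\bar x))$. The *radius of almost regularity* is
$$\operatorname{rad}F=\inf\{\operatorname{lip}h:\ s(F+h)=0\}.$$

### Previous results

From an approximate Ekeland principle, Cibulka derived an Ioffe-type sufficient condition for almost openness, and from that the perturbation theorem [2, Theorem 5.1]:
$$s(F+h)\ \ge\ s(F)-\operatorname{lip}h. \tag{1}$$
Under completeness assumptions, the same inequality for $\operatorname{sur}$ is the Lyusternik–Graves–Milyutin theorem [3, 10].

Ioffe [9] asked whether the latter inequality is exact for each individual mapping; see question (B) in [8]. Let $F$ act between Banach spaces and have locally closed graph, and let $0\le\ell\le\operatorname{sur}F<\infty$. Is there an $h$ with $\operatorname{lip}h=\ell$ and $\operatorname{sur}(F+h)=\operatorname{sur}F-\ell$? To my knowledge, the best results are these.

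- Dontchev, Lewis and Rockafellar [4] proved that the radius of metric regularity equals $\operatorname{sur}F$ in finite dimensions, using linear perturbations. Linear perturbations do not suffice even in Hilbert space [10, Theorem 5.61].
- Ioffe [9] answered the question positively in finite dimensions, and for continuous single-valued maps from a metric space into a Banach space.
- Gfrerer and Kruger [8, Theorems 3.1 and 3.2] answered it positively when both spaces are Asplund. In general Banach spaces they bounded the radius above by a coderivative constant $\operatorname{rg}^+F$. That constant can be infinite when $\operatorname{sur}F=1$ (Example 1 below).

### New results

**Theorem A.** *Let $X$ be any metric space, $Y$ a normed space, and $F:X\rightrightarrows Y$ any mapping.*

*(a) For every $\ell\ge0$,*
$$\min\{s(F+h):\operatorname{lip}h\le\ell\}=(s(F)-\ell)_+ . \tag{2}$$
*More precisely, if $0<s(F)<\infty$, there is a $1$-Lipschitz $g:X\to Y$ with $g(\bar x)=0$, $\operatorname{lip}g=1$ and*
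$$s(F+\lambda g)=s(F)-\lambda\qquad(0\le\lambda\le s(F)).$$
*Near each $x\neq\bar x$, the map $g$ takes values in a one-dimensional subspace. Given any nondecreasing $\omega:(0,\infty)\to(0,\infty)$, one can also arrange that $|g(x)|\le\omega(d(x,\bar x))$ for $x\ne\bar x$.*

*(b) Let $Y$ be a Banach space and $S\subset\operatorname{gph}F$ a separable set. Let $\mathcal L$ be the completely metrizable space of $1$-Lipschitz maps $X\to Y$, with uniform convergence on bounded sets. Then all $h$ in a dense $G_\delta$ subset of $\mathcal L$ satisfy*
$$s(F+\lambda h;p)=\big(s(F;p)-|\lambda|\big)_+\qquad\text{for all }p\in S\text{ and all }\lambda\in\mathbb R .$$

Say that $F$ is *open at* $(x,y)\in\operatorname{gph}F$ if $y\in\operatorname{int}F(B(x,t))$ for all $t>0$. Say that it is *open near* $\bar p$ if it is open at every point of some $G_r$. No rate of openness is required.

**Theorem B.** *Let $X$ be complete, $Y$ normed, and $\operatorname{gph}F$ closed. Then Theorem A holds with $\operatorname{sur}$ in place of $s$. Moreover, if $\operatorname{sur}F<\infty$, there is a Lipschitz $h$ with $\operatorname{lip}h=\operatorname{sur}F$ such that $F+h$ is not even open near $\bar p$.*

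For the statements at $\bar p$, a locally closed graph suffices: intersect it with a closed neighbourhood of $\bar p$. Theorem B has three consequences.

1. Ioffe's question has a positive answer in all Banach spaces, and the radius of metric regularity under Lipschitz perturbations equals $\operatorname{sur}F$.
2. For strongly metrically regular $F$ between Banach spaces, the radius of strong metric regularity also equals $\operatorname{sur}F$. That it is at least $\operatorname{sur}F$ is [5, Theorem 4.6].
3. The Lyusternik–Graves theorem has a converse: $F$ is metrically regular around $\bar p$ if and only if $F+h$ is open near $\bar p$ for every $h$ with $\operatorname{lip}h=0$.

In the full generality of [2], the bound (1) need not be exact. Let $|z|_L\in[|z|,\infty]$ be the infimum of the lengths of paths from $0$ to $z$ in $Y$. This function is symmetric and subadditive. Define the *path modulus* $\sigma(F)$ as the supremum of those $c>0$ for which, with some $r>0$,
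$$v\in\overline{F(B(x,t))}\quad\text{whenever }(x,y)\in G_r,\ 0<t<r,\ |v-y|_L<ct. \tag{$P_c$}$$
Then $\sigma(F)\ge s(F)$, with equality if $Y$ is normed. Put
$$\Lambda(Y)=\inf\big\{K>0:\ B(0,t)\subset\overline{\{z:|z|_L<Kt\}}\ \text{ for all small }t>0\big\}\in[1,\infty].$$
A metric space is a *length space* if its distances are infima of lengths of paths. Normed spaces are examples.

**Theorem C.** *Let $s(F)>0$.*

*(a) If $0\le\ell\le\sigma(F)<\infty$, some $\ell$-Lipschitz $h$ satisfies $s(F+h)\le\sigma(F)-\ell$.*

*(b) If $X$ is a length space, then $\operatorname{rad}F=\sigma(F)$, and*
$$s(F+h)\ \ge\ s(F)\Big(1-\frac{\operatorname{lip}h}{\sigma(F)}\Big)\qquad\text{whenever }\operatorname{lip}h<\sigma(F). \tag{3}$$

*(c) Always $s(F)\le\operatorname{rad}F\le\sigma(F)\le\Lambda(Y)s(F)$. For every $Y$, the supremum of $\operatorname{rad}F/s(F)$ over closed-graph mappings $F:\mathbb R\rightrightarrows Y$ with $0<s(F)<\infty$ equals $\Lambda(Y)$. Consequently, (2) holds for all $X$, $F$ and $\ell$ if and only if $\Lambda(Y)=1$.*

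The bound (3) is strictly better than (1) whenever $\sigma(F)>s(F)$ and $\operatorname{lip}h>0$. Example 2 shows that this occurs, with equality in (3).

One of our tools also weakens the hypothesis of Cibulka's local criterion. Let $d_\varepsilon(x,u)=0$ if $x,u\in B(\bar x,\varepsilon)$, and $d_\varepsilon(x,u)=d(x,u)$ otherwise.

**Proposition D.** *The modulus $s(F)$ is the supremum of those $c>0$ for which some $r>0$ has the following property. For every $v\in B(\bar y,r)$ and $\varepsilon>0$ there is $\eta>0$ such that each $(x,y)\in G_r$ with $|y-v|>\varepsilon$ admits $(x',y')\in\operatorname{gph}F$ with*
$$|y'-v|+c\,d_\varepsilon(x,x')\le|y-v|-\eta. \tag{4}$$

Descent criteria of this kind go back to Fabian–Preiss [7] and Ioffe [10]. The sufficient condition in [2, Corollary 4.6] implies (4). The new feature is that motion near $\bar x$ costs nothing.

Adding up bumps on disjoint balls is an idea used in [8, 9]. In [8] the bumps are built from coderivatives, which is where the Asplund property enters. Ours are built directly from a point that $F$ fails to cover (Lemma 2).

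## 2. The lower estimate

We prove (3) by a Lyusternik iteration. Assume $h(\bar x)=0$, as we may. Fix $0<a<s(F)$ and $\operatorname{lip}h<k<c<\sigma(F)$, and put $q=k/c$.

Choose $r$ such that $(O_a)$ and $(P_c)$ hold with radius $r$ and $h$ is $k$-Lipschitz on $B(\bar x,3r)$. Almost shortest paths between points of $B(\bar x,r)$ stay in $B(\bar x,3r)$. Hence
$$|h(u)-h(u')|_L\le k\,d(u,u')\qquad(u,u'\in B(\bar x,r)).$$

Put $r'=r/(2+a+2k)$. Let $x_0\in B(\bar x,r')$, $w\in(F+h)(x_0)\cap B(\bar y,r')$, $0<t<r'$ and $|v-w|<a(1-q)t$. Fix $\varepsilon\in(0,r')$, and set $y_0=w-h(x_0)$ and $t_j=(1-q)q^jt$. We construct $(x_j,y_j)\in\operatorname{gph}F$ with
$$d(x_{j+1},x_j)<t_j,\qquad |y_{j+1}+h(x_j)-v|<\varepsilon\qquad(j\ge0). \tag{5}$$
All such points lie in $G_r$, because $d(x_j,\bar x)<2r'$, $|y_0-\bar y|<(1+k)r'$ and $|y_{j+1}-\bar y|<(2+a+2k)r'$.

For $j=0$, apply $(O_a)$ at $(x_0,y_0)$ to the target $v-h(x_0)$. For $j\ge1$, the target $v_j=y_j+h(x_{j-1})-h(x_j)$ satisfies
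$$|v_j-y_j|_L<kt_{j-1}=ct_j,\qquad |v_j+h(x_j)-v|<\varepsilon.$$
So $(P_c)$ provides $(x_{j+1},y_{j+1})$ with $y_{j+1}$ close enough to $v_j$ for (5) to hold.

Now $d(x_{j+1},x_0)<t$ and $|y_{j+1}+h(x_{j+1})-v|<\varepsilon+kt_j$. Since $t_j\to0$ and $\varepsilon$ is arbitrary, $v\in\overline{(F+h)(B(x_0,t))}$. Thus $s(F+h)\ge a(1-k/c)$, and (3) follows. ∎

The same argument, with $|\cdot|$ and $s$ in place of $|\cdot|_L$ and $\sigma$, proves (1) for every $X$.

## 3. Moving away from the reference point

For any points $x_0,\dots,x_N\in X$ and any $\varepsilon>0$,
$$d(x_0,x_N)\le2\varepsilon+\sum_{i=1}^N d_\varepsilon(x_{i-1},x_i). \tag{6}$$
To see this, join directly the first and last points of the chain that lie in $B(\bar x,\varepsilon)$, if there are any, and use the triangle inequality.

**Proof of Proposition D.** Suppose the property holds for $c$ and $r$, and put $r'=r/(2+2c)$. Let $(x_0,y_0)\in G_{r'}$, $0<t<r'$ and $|v-y_0|<ct$. Take any $\varepsilon>0$ with $2\varepsilon+|v-y_0|/c<t$, and iterate (4) as long as $|y_j-v|>\varepsilon$.

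Telescoping and (6) give $d(x_j,x_0)<t$ and $|y_j-v|\le|y_0-v|-j\eta$. So the iterates stay in $G_r$, and the process stops at a point with $|y_j-v|\le\varepsilon$. This proves $(O_c)$.

Conversely, let $0<c<c'<c''<s(F)$ and let $(O_{c''})$ hold with radius $r_0$. Put $r=\min\{r_0,c'r_0/2\}$ and $\eta=(1-c/c')\varepsilon/2$. Applying $(O_{c''})$ with $t=|y-v|/c'$ gives $(x',y')\in\operatorname{gph}F$ with $d(x,x')<t$ and $|y'-v|<\eta$. This pair satisfies (4). ∎

The next lemma shows that $(P_c)$ fails at scales arbitrarily small compared with the distance to $\bar x$.

**Lemma 1.** *Let $0<\sigma(F)<c<\infty$. For every $r>0$ there is $\delta>0$ such that, for arbitrarily small $t>0$, there are $(x,y)\in G_r$ and $v\in Y$ with*
$$d(x,\bar x)\ge\delta,\qquad|v-y|_L<ct,\qquad v\notin\overline{F(B(x,t))}.$$

*Proof.* Suppose this fails for some $r$. Then for each $\delta>0$ there is $\tau(\delta)>0$ such that the implication in $(P_c)$ holds whenever $(x,y)\in G_r$, $d(x,\bar x)\ge\delta$ and $t<\tau(\delta)$. Fix $a\in(0,\sigma(F))$ and shrink $r$ so that $(P_a)$ holds with radius $r$. We show that $(P_c)$ holds with radius $r'=r/(2+c+c/a)$, contradicting $c>\sigma(F)$.

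Let $(x_0,y_0)\in G_{r'}$, $0<t<r'$ and $|v-y_0|_L<ct$. Choose $t'\in(0,t)$ with $|v-y_0|_L<ct'$, put $\delta=(t-t')/5$, and fix $\varepsilon\in(0,r')$. Choose $N$ with $t'/N<\tau(\delta)$ and $ct'/(aN)<\delta$. Subdividing a path, write
$$v-y_0=z_1+\dots+z_N,\qquad |z_i|_L<ct'/N.$$
Choose successively $(x_i,y_i)\in\operatorname{gph}F$ with $|y_i-y_{i-1}-z_i|<\varepsilon/N$ and
$$d(x_i,x_{i-1})<\begin{cases}t'/N&\text{if }d(x_{i-1},\bar x)\ge\delta,\\ ct'/(aN)&\text{otherwise.}\end{cases}$$
The first case uses our supposition and the second uses $(P_a)$. Both apply because the points remain in $G_r$: we have $d(x_i,\bar x)<(1+c/a)r'$ and $|y_i-\bar y|<(2+c)r'$.

A step of the second kind has both ends in $B(\bar x,2\delta)$. Hence (6) gives $d(x_0,x_N)\le4\delta+t'<t$. Also $|y_N-v|<\varepsilon$. As $\varepsilon$ is arbitrary, $v\in\overline{F(B(x_0,t))}$. ∎

## 4. Extremal perturbations

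**Lemma 2 (one bump).** *Let $0<a<c$ and $0\le\ell<c$, and let $(P_a)$ hold with radius $r$. Suppose that*
$$(x,y)\in G_{r/2},\quad 0<t<\frac r{2+2c},\quad|v-y|_L<ct,\quad v\notin\overline{F(B(x,t))}.$$
*Then there are an $\ell$-Lipschitz $f:X\to Y$ and a point $w\in Y$ such that $f(x)=0$, $|f(u)|\le\ell\,(t-d(u,x))_+$ for all $u$, and*
$$|w-y|_L\le(3c-2a-\ell)\frac t2,\qquad w\notin\overline{(F+f)(B(x,t/2))}.$$
*If $Y$ is normed, $f$ can be chosen with values in $\mathbb R(v-y)$.*

*Proof.* Take a $1$-Lipschitz $\gamma:[0,\infty)\to Y$ with $\gamma(0)=y$ and $\gamma(b)=v$ for $b\ge ct$. In a normed space, let $\gamma$ run along the segment $[y,v]$. Put
$$b_0=(c-a)t+(c-\ell)\frac t2,\qquad\varphi(u)=\min\{d(u,x),(t-d(u,x))_+\},$$
$$w=\gamma(b_0),\qquad f(u)=w-\gamma\big(b_0+\ell\varphi(u)\big).$$
Since $\gamma$ and $\varphi$ are $1$-Lipschitz, only the assertion that $w$ lies outside the closure needs proof.

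Choose $\eta\in(0,t)$ with $\operatorname{dist}(v,F(B(x,t)))\ge\eta$. Suppose that $\theta:=d(u,x)<t/2$, $z\in F(u)$ and $|z+f(u)-w|<\eta$. With $b=b_0+\ell\theta$, the last inequality reads $|z-\gamma(b)|<\eta$. In particular $|z-\bar y|<\eta+ct+r/2<r$, so $(u,z)\in G_r$.

We have $b>(c-a)t+c\theta\ge(c-a)t+a\theta$. Therefore
$$|v-\gamma(b)|_L\le(ct-b)_+<a(t-\theta).$$
Apply $(P_a)$ at $(u,z)$ to the target $v'=z+v-\gamma(b)$. It gives
$$v'\in\overline{F(B(u,t-\theta))}\subset\overline{F(B(x,t))}.$$
But $|v'-v|=|z-\gamma(b)|<\eta$, a contradiction. So $w$ is at distance at least $\eta$ from $(F+f)(B(x,t/2))$. ∎

**Lemma 3 (gluing; cf. [8, Section 4]).** *Let $\rho_n=d(x_n,\bar x)>0$, $\rho_{n+1}\le\rho_n/4$ and $0<t_n\le\rho_n/4$. Let $f_n:X\to Y$ be $\ell_n$-Lipschitz with $|f_n(u)|\le\ell_n(t_n-d(u,x_n))_+$, where $\ell=\sup_n\ell_n<\infty$. Then $h=\sum_nf_n$ is $\ell$-Lipschitz, $h(\bar x)=0$, and $\operatorname{lip}h\le\limsup_n\ell_n$. Moreover, $h=f_n$ on $B_n=B(x_n,t_n)$, and near each $x\ne\bar x$ the map $h$ coincides with a single $f_n$.*

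*Proof.* The ball $B_n$ lies in the annulus $\{3\rho_n/4\le d(\cdot,\bar x)\le5\rho_n/4\}$. These closed annuli are disjoint and accumulate only at $\bar x$. This gives $h(\bar x)=0$ and the last sentence.

If $u\in B_n$ and $u'\in B_m$ with $n<m$, then $d(x_n,x_m)\ge3\rho_n/4\ge t_n+t_m$. Hence
$$|h(u)-h(u')|\le\ell\big(t_n+t_m-d(u,x_n)-d(u',x_m)\big)\le\ell\,d(u,u').$$
At any other pair of points, $h$ agrees with a single $f_n$. So $h$ is $\ell$-Lipschitz. Each tail of the series agrees with $h$ near $\bar x$, which gives the bound on $\operatorname{lip}h$. ∎

**Proposition 4.** *Let $0\le\ell\le\sigma(F)<\infty$ and $R>0$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing. There is an $\ell$-Lipschitz $h$, vanishing at $\bar x$ and outside $B(\bar x,R)$, such that $|h(x)|\le\omega(d(x,\bar x))$ for $x\neq\bar x$ and*
$$\sigma(F+h)\le\sigma(F)-\ell.$$
*If $Y$ is normed, $h$ takes values in a one-dimensional subspace near each $x\ne\bar x$.*

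*Proof.* Write $\sigma=\sigma(F)$. If $\sigma=0$, take $h=0$. Otherwise choose $0<a_n<\sigma<c_n$ with $a_n,c_n\to\sigma$.

Set $\rho_0=1$ and proceed inductively. Choose $r_n\le\min\{1/n,R,\rho_{n-1}/2\}$ such that $(P_{a_n})$ holds with radius $r_n$. Lemma 1, applied with $c_n$ and $r_n/2$, gives $\delta_n$ and then $(x_n,y_n,v_n,t_n)$ with $t_n$ so small that
$$t_n<\frac{r_n}{2+2c_n},\qquad t_n\le\frac{\delta_n}4,\qquad\ell t_n\le\omega(\delta_n/2).$$
Put $\rho_n=d(x_n,\bar x)$, so that $\delta_n\le\rho_n\le\rho_{n-1}/4$.

Lemma 2 gives $f_n$ and $w_n$, and Lemma 3 gives $h=\sum f_n$. On $B_n$ we have $\delta_n/2\le d(\cdot,\bar x)<R$ and $|h|\le\ell t_n$. This proves the assertions on support and size. The assertion on the values of $h$ follows from Lemmas 2 and 3.

Finally, the points $(x_n,y_n)\in\operatorname{gph}(F+h)$ tend to $\bar p$, $t_n\to0$, and
$$w_n\notin\overline{(F+h)(B(x_n,t_n/2))},\qquad\limsup_n\frac{|w_n-y_n|_L}{t_n/2}\le\sigma-\ell .$$
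So $(P_c)$ fails for $F+h$, with every radius, whenever $c>\sigma-\ell$. ∎

**Proof of Theorem C(a) and (b).** Part (a) follows from Proposition 4, since $s\le\sigma$. It gives $\operatorname{rad}F\le\sigma(F)$. For length spaces, (3) gives the reverse inequality. ∎

**Proof of Theorem A(a).** Here $\sigma(F)=s(F)=:s$. Formula (2) is trivial if $s=0$ and follows from (1) if $s=\infty$. Otherwise apply Proposition 4 with $\ell=s$ and the function $s\omega$, and put $g=h/s$. Then $s(F+sg)=0$, so (1) forces $\operatorname{lip}g=1$. For $0\le\lambda\le s$, two applications of (1) give
$$s-\lambda\le s(F+\lambda g)\le s(F+sg)+(s-\lambda)=s-\lambda .$$
Taking $\lambda=\min\{\ell,s\}$ and using (1) again yields (2). ∎

## 5. Generic equality: proof of Theorem A(b)

Fix $\bar p$ with $s(F)<\infty$ and fix $\lambda\ne0$. Put $m=(s(F)-|\lambda|)_+$ and
$$E(\bar p,\lambda)=\{h\in\mathcal L:\ s(F+\lambda h)\le m\}.$$

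*Step 1: $E(\bar p,\lambda)$ is a $G_\delta$ set.* Let $U_n$ consist of those $h\in\mathcal L$ for which there are $(x,y)\in G_{1/n}$, $t\in(0,1/n)$ and $v\in Y$ with
$$|v-y-\lambda h(x)|<(m+1/n)t,\qquad\operatorname{dist}\big(v,(F+\lambda h)(B(x,t))\big)>0 .$$
Both inequalities survive small uniform changes of $h$ on $B(x,t)$, so $U_n$ is open. The map $(x,y)\mapsto(x,y+\lambda h(x))$ is a homeomorphism between the graphs of $F$ and $F+\lambda h$. Hence the definition of $s$ gives $E(\bar p,\lambda)=\bigcap_nU_n$.

*Step 2: $E(\bar p,\lambda)$ is dense.* Let $h_0\in\mathcal L$ and $\varepsilon\in(0,1)$. Write $D=d(\cdot,\bar x)$ and $f=h_0-h_0(\bar x)$, so that $|f|\le D$.

We use a standard logarithmic cut-off. Put $\beta=\varepsilon e^{-1/\varepsilon}$. Let $\chi(t)$ equal $0$ on $[0,\beta]$, $\varepsilon\log(t/\beta)$ on $[\beta,\varepsilon]$, and $1$ on $[\varepsilon,\infty)$. Then $t(\chi(t')-\chi(t))\le\varepsilon(t'-t)$ for $0\le t\le t'$. So, when $D(u)\le D(x)$,
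$$|\chi(D(x))f(x)-\chi(D(u))f(u)|\le d(x,u)+D(u)\big(\chi(D(x))-\chi(D(u))\big)\le(1+\varepsilon)d(x,u).$$
Thus $f_1=(\chi\circ D)f/(1+\varepsilon)$ is $1$-Lipschitz, and it vanishes where $D\le\beta$.

Apply Proposition 4 with $\ell=\min\{|\lambda|,s(F)\}$ and $R=\varepsilon\beta/4$, and divide the resulting map by $\lambda$. This gives $g\in E(\bar p,\lambda)$ vanishing at $\bar x$ and wherever $D\ge R$. Set
$$h=h_0(\bar x)+f_1+g.$$
To see that $h$ is $1$-Lipschitz, let $D(u)\le D(x)$. If $D(x)\le\beta$ or $D(u)\ge R$, then one of $f_1,g$ vanishes at both points. Otherwise $2D(u)<\varepsilon\beta/2\le\varepsilon D(x)/(1+\varepsilon)$, and
$$|h(x)-h(u)|=|f_1(x)-g(u)|\le\frac{D(x)}{1+\varepsilon}+D(u)\le D(x)-D(u)\le d(x,u).$$
Near $\bar x$, the maps $h$ and $g$ differ by a constant, so $h\in E(\bar p,\lambda)$. Finally $|h-h_0|\le\varepsilon(D+2)$, which proves density.

*Step 3: all points and all $\lambda$.* Let $S_0=\{p\in S:s(F;p)<\infty\}$. The set $\{(p,s(F;p)):p\in S_0\}\subset S\times\mathbb R$ is separable. So there is a countable $Q\subset S_0$ such that each $p\in S_0$ is a limit of points $p_k\in Q$ with $s(F;p_k)\to s(F;p)$.

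By Baire's theorem, the intersection of the sets $E(p,\lambda)$ over $p\in Q$ and rational $\lambda\neq0$ is a dense $G_\delta$. Let $h$ belong to it. By (1), $s(F+\lambda h;p)\le s(F+\lambda'h;p)+|\lambda-\lambda'|$. Hence
$$s(F+\lambda h;p)\le(s(F;p)-|\lambda|)_+ \tag{7}$$
for all $p\in Q$ and all real $\lambda$.

If $(O_c)$ holds at one point of a graph with radius $r$, it holds at all nearby points with radius $r/2$. Therefore $p\mapsto s(F+\lambda h;p)$ is lower semicontinuous, and (7) extends to $S_0$ along the sequences $p_k$. The reverse inequality and the case $s(F;p)=\infty$ follow from (1). ∎

Theorem A(b) is in the spirit of the theorem of Borwein and Wang [1] that generic nonexpansive real functions have maximal Clarke subdifferentials.

## 6. Closed graphs: proof of Theorem B

*Step 1: $\operatorname{sur}F=s(F)$.* This is classical (cf. [10, Proposition 2.40]), and we recall the argument. Assume $(O_c)$ with radius $r$, and put $r'=r/(2+2c)$. Let $(x_0,y_0)\in G_{r'}$, $0<t<r'$ and $|v-y_0|<ct$. Choose $t_j>0$ with $|v-y_0|<ct_0$ and $\sum_{j\ge0} t_j<t$.

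Inductively, $(O_c)$ gives $(x_{j+1},y_{j+1})\in G_r$ with $d(x_{j+1},x_j)<t_j$ and $|y_{j+1}-v|<ct_{j+1}$. Then $x_j\to u\in B(x_0,t)$ and $v\in F(u)$.

Only closedness near $\bar p$ is needed, so the argument applies to every $F+h$. This proves the first assertion of the theorem.

Now let $\operatorname{sur}F<\infty$. If $F$ is not open near $\bar p$, then $\operatorname{sur}F=0$ and $h=0$ works. So assume that $F$ is open at every point of some $G_{r_0}$.

Call $(u,z)\in\operatorname{gph}F$ a *$c$-dead end* if there are a unit vector $e$ and $R>0$ such that
$$z+be\notin F(x)\qquad\text{whenever }c\,d(x,u)<b\le R. \tag{8}$$

*Step 2: if $c>\operatorname{sur}F$ and $0<r\le r_0$, then $G_r$ contains a $c$-dead end with $u\ne\bar x$.*

Suppose not, and put $r'=r/(2+c)$. Let $(x,y)\in G_{r'}$, $0<t<r'$, and $v=y+Te$ with $|e|=1$ and $0<T<ct$. We show that $v\in F(B(x,t))$, which contradicts $c>\operatorname{sur}F$.

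The set
$$M=\{(u,b)\in X\times[0,T]:\ y+be\in F(u)\}$$
is complete in the metric $\Delta=\max\{c\,d(u,u'),|b-b'|/2\}$. If $(u,b)\in M$ and $d(u,x)<t$, then $(u,y+be)\in G_r$.

Apply Ekeland's principle [6] to the function $T-b$ on $M$, starting from any $(u_0,b_0)\in M$. It gives $(u,b)\in M$ with
$$c\,d(u,u_0)\le b-b_0,\qquad b'-b\le\Delta\big((u',b'),(u,b)\big)\quad\text{for all }(u',b')\in M.$$
For $b'>b$, the second inequality forces $b'-b\le c\,d(u',u)$. So either $b=T$, or $(u,y+be)$ is a $c$-dead end.

Start from $(x,0)$. The resulting $(u,b)$ has $d(u,x)\le b/c<t$. If $b=T$, we are done. Otherwise $u=\bar x$ by our supposition. Let
$$b^*=\max\{b':(\bar x,b')\in M\}\ge b.$$
If $b^*=T$, we are again done. If not, openness at $(\bar x,y+b^*e)$ gives $(u_0,b_0)\in M$ with $b_0>b^*$ and $d(u_0,\bar x)<t-T/c$.

Apply Ekeland's principle from $(u_0,b_0)$ to get $(u_1,b_1)$. Since $b_1\ge b_0>b^*$, we have $u_1\ne\bar x$. Moreover,
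$$d(x,u_1)<\frac bc+\Big(t-\frac Tc\Big)+\frac{b_1-b_0}c\le t .$$
So $(u_1,y+b_1e)$ lies in $G_r$ and is not a $c$-dead end. Hence $b_1=T$, as required.

*Step 3: the perturbation.* Put $c_n=\operatorname{sur}F+1/n$. By Step 2 there are $c_n$-dead ends $(u_n,z_n)\to\bar p$, with data $e_n,R_n$ in (8), such that $\rho_n=d(u_n,\bar x)>0$ and $\rho_{n+1}\le\rho_n/4$. Let $t_n=\min\{\rho_n/4,R_n/c_n\}$ and
$$h(x)=-\sum_nc_n\min\{d(x,u_n),(t_n-d(x,u_n))_+\}\,e_n .$$
By Lemma 3, $h$ is Lipschitz and $\operatorname{lip}h\le\operatorname{sur}F$. For $x\in B(u_n,t_n/2)$ and $0<b\le R_n/2$, condition (8) gives
$$z_n+be_n-h(x)=z_n+\big(b+c_nd(x,u_n)\big)e_n\notin F(x).$$
Thus $F+h$ is not open at its graph point $(u_n,z_n)$, for any $n$. So it is not open near $\bar p$. In particular $s(F+h)=\operatorname{sur}(F+h)=0$, and (1) gives $\operatorname{lip}h\ge\operatorname{sur}F$. ∎

## 7. The optimal constant: proof of Theorem C(c)

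We already know that $s(F)\le\operatorname{rad}F\le\sigma(F)$. Let $K>\Lambda(Y)$. For small $t$, any vector $v-y$ with $|v-y|<ct/K$ is a limit of vectors $z$ with $|z|_L<ct$. So $(P_c)$ implies $(O_{c/K})$ with a smaller radius. This gives $\sigma(F)\le\Lambda(Y)s(F)$.

For optimality, fix a finite $C$ with $0<C\le\Lambda(Y)$. Define
$$\psi(y)=\inf_{z\in Y}\big(|z|_L+C|y-z|\big),\qquad F(x)=\{y:\psi(y)=x\}\quad(x\in\mathbb R),$$
and take $\bar p=(0,0)$. The function $\psi$ is symmetric and subadditive, so
$$|\psi(v)-\psi(y)|\le\psi(v-y)\le\min\{|v-y|_L,\ C|v-y|\}.$$
Hence $F$ has closed graph, $s(F)\ge1/C$ and $\sigma(F)\ge1$. By part (b), $\operatorname{rad}F\ge1$. It remains to show that $s(F)=1/C$.

Suppose instead that $(O_{1/K})$ holds for some $K<C$. Applied at $(0,0)$, it gives $\psi(y)\le K|y|$ for all small $y$. Fix $K'\in(K,C)$ and a small $y_0$. Choose inductively $z_j$ and $y_{j+1}=y_j-z_j$ such that
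$$|z_j|_L+C|y_{j+1}|\le K'|y_j|,$$
taking $z_j=0$ if $y_j=0$. Then $|y_{j+1}|\le(K'/C)|y_j|$, so the construction continues and $y_j\to0$. Also $|z_j|_L\le K'(|y_j|-|y_{j+1}|)$. Therefore
$$z_0+\dots+z_j\to y_0,\qquad|z_0+\dots+z_j|_L\le K'|y_0|.$$
This gives $\Lambda(Y)\le K'<C$, a contradiction. So $s(F)=1/C$ and $\operatorname{rad}F/s(F)\ge C$.

If $\Lambda(Y)>1$, this example with $C>1$ violates (2) at $\ell=s(F)$. If $\Lambda(Y)=1$, then $\sigma=s$ for all mappings, and (2) follows from (1) and Proposition 4. ∎

## 8. Examples

**Example 1: the bound of [8] does not give Theorem B.** Define $F:\ell_1\rightrightarrows\mathbb R$ by $F(x)=[-\|x\|_1,\infty)$, with $\bar p=(0,0)$. Since $F(B(x,t))=(-\|x\|_1-t,\infty)$, we have $\operatorname{sur}F=1$. So the radius is $1$.

The constant $\operatorname{rg}^+F$ is the limit, as $\varepsilon\downarrow0$, of the infimum of $\|x^*\|$ over Fréchet $\varepsilon$-normals $(x^*,-y^*)$ to the graph near $\bar p$ with $|y^*|=1$. From any graph point $(x,y)$ one can move within the graph to $(x,y+t)$. One can also move to $(x\pm te_n,y-t/2)$ whenever $|x_n|\le t/4$. With the sum norm and $\varepsilon<1/3$, the first move excludes $y^*=-1$. The second, with a suitable sign, excludes $y^*=1$. Thus $\operatorname{rg}^+F=\infty$.

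**Example 2: (3) is sharp and strictly better than (1).** Fix $K>1$. Let $X=\ell_1$ with its usual norm, and let $Y=\ell_1$ with the invariant metric given by
$$|y|=\sum_n\min\{K|y_n|,\ |y_n|+1/n\}.$$
Then $\|y\|_1\le|y|\le K\|y\|_1$. If $|z|\le1/(Km)$, then $|z|\ge K\sum_{n\le m}|z_n|$. Subdividing paths finely and letting $m\to\infty$ gives $|y|_L=K\|y\|_1$.

For the identity map $F$ we get $\sigma(F)=K$ and $s(F)\ge1$. The vectors $n^{-1/2}e_n$ show that $s(F)=1$. For $\operatorname{lip}h=\ell<K$, inequality (3) gives $s(F+h)\ge1-\ell/K$, with equality for $h(x)=-(\ell/K)x$. Inequality (1) gives only $1-\ell$, which says nothing when $1\le\ell<K$.

**Example 3: separability is needed in Theorem A(b).** Let $\Gamma$ be uncountable, and define $F:\mathbb R\rightrightarrows\ell_2(\Gamma)$ by $F(x)=\{y:\|y\|_\infty=x\}$. Near $p_\gamma=(1,e_\gamma)$ the graph is $\{y_\gamma=x\}$, so $s(F;p_\gamma)=1$. Every Lipschitz $h:\mathbb R\to\ell_2(\Gamma)$ has separable range, so some coordinate $h_\gamma$ vanishes identically. For that $\gamma$, we have $s(F+\lambda h;p_\gamma)=1$ for all $\lambda$.
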